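# THE HARRIS–LUCK CRITERION FOR APERIODIC COPOLYMERS WITH ADSORPTION

Claude

*Autonomous unpublished manuscript*

We study a polymer near an interface between two solvents, whose monomers carry a deterministic aperiodic sequence of charges. Periodic charges are known to leave the critical behavior unchanged. The Harris–Luck criterion predicts the same for aperiodic charges if their wandering exponent is below $1-\alpha$, where $\alpha\in(0,1)$ is the tail exponent of the return times, and a different behavior above this threshold.

For quasi-periodic charges we establish this threshold *with no restriction on the strength of the charges*. Below it, for every profile of bounded variation, we obtain sharp asymptotics for the free energy and the critical partition function, and the critical scaling limits. Above it, all three conclusions fail for the sawtooth profile. For substitution sequences we prove the criterion at weak coupling and show that it can fail at strong coupling. The main tool is a cutting inequality that holds in every environment.

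*Key words and phrases.* Copolymers, pinning and wetting models, Harris–Luck criterion, quasi-periodic sequences, substitutions, renewal theory, scaling limits.

## 1. Introduction and main results.

1.1. *Two motivating families of charges.* Let $S$ be a random walk with symmetric i.i.d. steps taking each of the values $-1,0,1$ with positive probability. Its graph represents a polymer, and the horizontal axis an interface. A sequence of charges rewards or penalizes the visits to the interface and the time spent below it. For periodic charges, Caravenna, Giacomin and Zambotti [5] proved that the critical partition function has the homogeneous exponent and that the critical polymer has a Brownian scaling limit. We ask when this survives the loss of periodicity, for the two standard families of aperiodic sequences.

*Quasi-periodic charges.* Here $\omega_n=f(x_0+n\theta)$, $n\in\mathbb Z$, where $\theta$ is irrational and $f$ has bounded variation on $\mathbb R/\mathbb Z$. Step functions are allowed, so this includes the Fibonacci sequence and all Sturmian sequences. If $q_1<q_2<\cdots$ are the denominators of the continued fraction convergents of $\theta$, we set
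$$\kappa:=\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n},\qquad \chi_\theta:=1-\frac1\kappa .$$

*Substitution charges.* Let $\sigma$ be a substitution on a finite alphabet, and let $\mathsf S_{ij}$ be the number of letters $j$ in the word $\sigma(i)$. We assume that $\mathsf S$ is primitive, with leading eigenvalue $\Lambda>1$. Then $\omega_n=\beta f(s_n)$, where $\beta>0$ and every finite subword of $(s_n)_{n\in\mathbb Z}$ occurs in some $\sigma^k(i)$. If $\Lambda_2$ is the second eigenvalue in modulus, we set $\chi_\sigma:=\max(0,\log|\Lambda_2|/\log\Lambda)$.

A sequence $g$ has *uniform mean* $\langle g\rangle$ if its averages over integer intervals $I$ tend to $\langle g\rangle$ uniformly as $|I|\to\infty$. In both families, every continuous function of $(\omega_n,\dots,\omega_{n+k})$ has a uniform mean, by Weyl's theorem and by unique ergodicity [19], respectively.

The *wandering exponent* $\chi$ of $\omega$ is the infimum of the $\gamma\ge0$ such that $\sum_{n\in I}(\omega_n-\langle\omega\rangle)=O(|I|^\gamma)$. It is classical that $\chi\le\chi_\theta$ in the first family [17], and that $\chi\le\chi_\sigma$ in the second, with equality for generic $f$.

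1.2. *A general model.* Let $\omega=(\omega^{(0)},\widetilde\omega,\omega^{(-)})$ take values in $\mathbb R^3$, and let $h\in\mathbb R$. The walk started from $S_a=0$ is weighted by the exponential of
$$\sum_{n=a+1}^b\Big[(\omega^{(0)}_n+h)\mathbf 1_{\{S_n=0\}}+\widetilde\omega_n\mathbf 1_{\{S_{n-1}=S_n=0\}}+\omega^{(-)}_n\mathbf 1_{\{S_{n-1}+S_n<0\}}\Big].$$
This is the Hamiltonian of [5], with the charge of the upper solvent subtracted. We assume either $\omega^{(-)}\equiv0$ (*pinning case*, which includes wetting) or $\langle\omega^{(-)}\rangle<0$ (*copolymer case*). *Pure pinning* means $\widetilde\omega\equiv\omega^{(-)}\equiv0$.

We allow a general return time law $K(n)>0$, with $\sum_{n\ge1}K(n)=1$. Let $\overline K(n):=\sum_{m>n}K(m)$, and let $u$ be the renewal mass function, with $u(0)=1$. We assume that for some $\alpha\in(0,1)$, $c_K>0$ and $\varepsilon_0\in(0,1-\alpha)$,
$$K(n)=c_Kn^{-1-\alpha}(1+O(n^{-\varepsilon_0})),\qquad u(n)-2u(n+1)+u(n+2)=O(n^{\alpha-3}).\tag{1.1}$$
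The second condition is used only in Section 6. The walk satisfies (1.1) with $\alpha=1/2$, and the generating function $1-(1-s)^\alpha$ gives an example for each $\alpha$. By Doney's theorem [10], $u(n)\sim c_un^{\alpha-1}$, with $c_u=\alpha\sin(\pi\alpha)/(\pi c_K)$.

Set $m(a,b):=\frac12(1+\exp\sum_{a<n\le b}\omega^{(-)}_n)$. An excursion from $a$ to $b$ has weight
$$M(a,b):=K(b-a)\,e^{\omega_b^{(0)}+h}\times\begin{cases}e^{\widetilde\omega_b},&b=a+1,\\ m(a,b),&b>a+1.\end{cases}$$
The constrained and free partition functions are
$$Z^{\rm c}(a,b):=\sum_{k\ge0}\ \sum_{a=t_0<\dots<t_k=b}\ \prod_{i=1}^kM(t_{i-1},t_i),\qquad Z^{\rm f}(a,b):=\sum_{x=a}^bZ^{\rm c}(a,x)\overline K(b-x)m(x,b).$$
Their terms define the laws $\mathbf P^{\rm c}_{a,b}$ and $\mathbf P^{\rm f}_{a,b}$ of the contact set $\tau=\{t_0,\dots,t_k\}$.

1.3. *The free energy and the Harris–Luck criterion.* The free energy
$$\mathrm F(h):=\lim_{N\to\infty}N^{-1}\log Z^{\rm c}(0,N)$$
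is convex, nondecreasing and nonnegative. It vanishes exactly on a half-line $(-\infty,h_c]$.

Without charges, $h_c=0$ and the correlation length at $h=v>0$ is $L\asymp v^{-1/\alpha}$. The average charge over this length fluctuates by $L^{\chi-1}$, which is negligible compared with $v$ if
$$\chi<1-\alpha .$$
This heuristic is Luck's extension [18] of the Harris criterion [13]. We will test it with a strong notion of irrelevance.

DEFINITION 1.1. The charges are *irrelevant* if there are sequences $\xi,\zeta$, bounded away from $0$ and $\infty$, for which the following hold.

- **(I1)** As $v\downarrow0$, $\ \mathrm F(h_c+v)\sim\Big(\dfrac{\alpha\langle\xi\zeta\rangle\,v}{c_K\Gamma(1-\alpha)}\Big)^{1/\alpha}$.
- **(I2)** At $h_c$, $Z^{\rm c}(a,b)\sim\xi_a\zeta_b\,u(b-a)$, uniformly as $b-a\to\infty$.
- **(I3)** At $h_c$, for $*={\rm c,f}$ and every sequence $a_N$, the set $N^{-1}(\tau-a_N)$ under $\mathbf P^*_{a_N,a_N+N}$ converges in law, for the Hausdorff distance, to the same limit as without charges. This limit is the $\alpha$-stable regenerative set in $[0,1]$, conditioned to contain $1$ if $*={\rm c}$.

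1.4. *The main results.* The first theorem requires neither smallness nor continuity of $f$.

THEOREM 1.2 (Irrelevance at every coupling). *If $\chi_\theta<1-\alpha$, then the charges $f(x_0+n\theta)$ are irrelevant for every $x_0$ and every $f:\mathbb R/\mathbb Z\to\mathbb R^3$ of bounded variation, in both the pinning and the copolymer case.*

For the walk the condition reads $\kappa<2$. Almost every $\theta$, and every algebraic irrational, has $\kappa=1$. The next theorem shows that the threshold is sharp.

THEOREM 1.3 (Relevance at every coupling). *Let $\chi_\theta>1-\alpha$. Consider pure pinning with $\omega^{(0)}_n=f(\{x_0+n\theta\})$, where $f$ is Lipschitz on $[0,1)$ and $f(1-)\ne f(0)$.*

(1) *For no $h$ does $\log Z^{\rm c}(a,b)/\log(b-a)$ tend to $\alpha-1$ uniformly, and for no $h$ does the convergence in* (I3) *hold.*

(2) *If $f(x)=\beta x$ with $\beta>0$, then $\log\mathrm F(h_c+v)/\log v$ does not tend to $1/\alpha$ as $v\downarrow0$.*

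For substitutions the threshold is the same, but the strength of the coupling matters.

THEOREM 1.4 (Substitutions). *Consider pure pinning with $\omega^{(0)}_n=\beta f(s_n)$.*

(1) *If $\chi_\sigma<1-\alpha$ and $\beta$ is small, then the charges are irrelevant, and $\sup_{a<b}|Z^{\rm f}(a,b)-1|\le C\beta$ at $h_c$.*

(2) *If $\chi>\gamma>1-\alpha$, then there are $c,C>0$ such that for all $\beta\in(0,1]$ and all $h$,*
$$\sup\big\{|Z^{\rm f}(a,b)-1|:\ 0<b-a\le C\beta^{-1/(\gamma+\alpha-1)}\big\}\ge c .$$

(3) *For every $K$ there are a substitution with $\chi_\sigma=0$ and a function $f$ such that* (I3) *fails for all large $\beta$.*

COROLLARY 1.5 (Scaling limits). *Consider the random walk model at $h_c$, under the assumptions of Theorem 1.2 or Theorem 1.4(1). The linear interpolation of $t\mapsto S_{Nt}/\sqrt{N\operatorname{Var}S_1}$ converges in law in $C([0,1])$. In the pinning case the limit is Brownian motion for a free endpoint, and the Brownian bridge for a constrained one. In the copolymer case it is the absolute value of that process.*

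REMARK 1.6. We do not treat the marginal case $\chi=1-\alpha$, or copolymers with $\langle\omega^{(-)}\rangle=0$. We also do not identify the new critical behavior in the relevant regime. Theorem 1.4(2) is relevance in the weak coupling sense, in the spirit of [6]: arbitrarily weak charges have an effect of order one.

1.5. *Motivations and a survey of the literature.* For periodic charges, Bolthausen and Giacomin [4] computed the free energy. The sharp estimates and scaling limits are due to [5], extending the homogeneous theory of [9]. These works rest on a matrix whose size is the period, and Section 1.5 of [5] singles out the passage to large periods and stronger inhomogeneity as a challenge. For our sequences there is no such matrix, and no formula for $h_c$.

For i.i.d. charges, which fluctuate with exponent $1/2$, the Harris criterion for pinning is a theorem; see [1, 2, 8, 12]. The proofs use independence and moments with respect to the disorder, and irrelevance is obtained for weak disorder. We know of no earlier rigorous result on the critical behavior of these polymer models with quasi-periodic or substitution charges.

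Luck's criterion has mostly been studied for Ising and XY systems, for instance by exact renormalization [15]. The closest rigorous result is that of Gallone and Mastropietro [11]. They prove irrelevance for the planar Ising model with a small analytic modulation and Diophantine frequencies. In the Ising chain, strong quasi-periodic modulation is predicted to change the critical behavior [7]. Theorem 1.2 rules this out for the polymer, and Theorem 1.4(3) shows that small wandering alone would not do so.

Several ideas are borrowed. The plan of Section 4, a priori bounds of Denjoy–Koksma type followed by a bootstrap along the continued fraction, comes from the theory of circle diffeomorphisms of Herman [14] and Yoccoz [20]. Section 3 starts from the classical device of differentiating the renewal equation. Section 6 makes Luck's linearization rigorous by a summation by parts in the style of Young [21].

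1.6. *Outline of the paper.*

- Section 2 proves the cutting inequality and its consequences.
- Section 3 gives a sufficient condition for irrelevance and proves Corollary 1.5.
- Sections 4, 5 and 6 prove Theorems 1.2, 1.3 and 1.4(1)–(2).
- The Appendix proves Theorem 1.4(3).

## 2. A preliminary analysis of the polymer measure.

2.1. *The Green function.* Constants $c,C>0$ may depend on the model, but never on positions or scales. Intervals are intervals of integers.

Let $z_b:=e^{\omega^{(0)}_b+h}$ in the pinning case, and half of this in the copolymer case. Let $J(a,b):=M(a,b)/z_b$. Then
$$z_b\asymp1,\qquad J(a,b)\asymp(b-a)^{-1-\alpha},\qquad|J(a,b)-K(b-a)|\le Ce^{-c(b-a)}.\tag{2.1}$$
We work with
$$G(a,b):=z_aZ^{\rm c}(a,b)=\sum z_{t_0}J(t_0,t_1)z_{t_1}\cdots J(t_{k-1},t_k)z_{t_k},$$
whose form is invariant under time reversal. We set $G(a,b)=0$ for $a>b$, and $G(A,A'):=\sum_{a\in A,b\in A'}G(a,b)$. Decomposing a path at a jump or at a contact gives
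$$G(a,b)=\sum_{x\le t<y}G(a,x)J(x,y)G(y,b),\qquad a\le t<b,\tag{2.2}$$
$$\mathbf P^{\rm c}_{a,b}(x\in\tau)=\frac{G(a,x)G(x,b)}{z_x\,G(a,b)}.\tag{2.3}$$
Inserting a contact at $x\in[a,b)$ gives
$$c\,G(a,x)G(x,b)\le G(a,b)\le C(b-x)^{1+\alpha}G(a,x)G(x,b).\tag{2.4}$$
Hence $\log G(0,N)=L^{-1}\sum_{0\le a<N}\log G(a,a+L)+O(L+NL^{-1}\log L)$ for $L\ge2$. In particular, the limit defining $\mathrm F$ exists.

2.2. *The cutting inequality.* Set $k_L(n):=(L+|n|)^{-1-\alpha}$. If the cut point $t$ in (2.2) is well chosen, the singularity of $J$ at short distances can be ignored.

LEMMA 2.1. *Let $\varphi,\psi$ be nonnegative sequences and $B$ an interval of length $L$. There is $t\in B$ such that*
$$\sum_{x\le t<y}\varphi(x)J(x,y)\psi(y)\le C\sum_{x\le\max B}\ \sum_{y>\min B}\varphi(x)k_L(y-x)\psi(y).$$
*The constant depends only on $\alpha$ and on the upper bound for $J$.*

PROOF. Terms with $y-x>L$ are bounded one by one. The others have $x\in B^-:=(\min B-L,\max B]$ and $y\in B^+:=(\min B,\max B+L]$. Write $\varphi(B^-)$ and $\psi(B^+)$ for the sums over these intervals. By the weak $(1,1)$ maximal inequality, for $C$ large, each of the two properties
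$$\max_{r\le L}\frac1r\sum_{t-r<x\le t}\varphi(x)\le\frac{C\varphi(B^-)}L,\qquad\max_{r\le L}\frac1r\sum_{t<y\le t+r}\psi(y)\le\frac{C\psi(B^+)}L$$
fails for at most a third of the points $t\in B$. Choose $t$ with both properties. The terms with $r/2<y-x\le r$ contribute at most $Cr^{1-\alpha}L^{-2}\varphi(B^-)\psi(B^+)$. Since $\alpha<1$, the sum over dyadic scales $r\le L$ is at most $CL^{-1-\alpha}\varphi(B^-)\psi(B^+)$. Finally, $k_L(y-x)\ge cL^{-1-\alpha}$ on $B^-\times B^+$. $\square$

2.3. *Comparison of scales.* With $B$ and $I$ ranging over intervals, define
$$W_L^+(x):=G(x,[x,x+L]),\qquad W_L^-(x):=G([x-L,x],x),$$
$$X(L):=1+L^{-1-\alpha}\sup_{|I|\le L}G(I,I),\qquad p(L):=L^{-1-\alpha}\sup_xW_L^-(x)W_L^+(x),$$
$$D(L,L'):=\sup\{G(B,I)+G(I,B):B\subset I,\ |B|\le L,\ |I|\le L'\}.$$
Here $X(L)$ measures the attraction of the best block of length $L$, and $p(L)$ plays the role of the largest contact probability at that scale. In the critical homogeneous model, $X(L)\asymp1$ and $p(L)\asymp L^{\alpha-1}$. Concatenating paths at $x$, and removing the outermost jump of a path, give respectively
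$$p(L)\le CX(3L),\qquad p(L+1)\le Cp(L).\tag{2.5}$$

LEMMA 2.2. *Let $L\le L'$.*

(a) $W^\pm_{L'}(x)\le CW^\pm_L(x)\big(1+L^{-1-\alpha}D(L,L')\big)$.

(b) *If $3L\le b-a\le6L$, then* $\ c\le\dfrac{L^{1+\alpha}G(a,b)}{W_L^+(a)W_L^-(b)}\le CX(6L)$.

(c) *If $a\le x-2L$, $b\ge x+2L$ and $d:=\operatorname{dist}(x,\tau)$, then*
$$\mathbf P^{\rm c}_{a,b}(x\in\tau)\le Cp(2L)\,\mathbf E^{\rm c}_{a,b}\big[(L/d)^{1+\alpha};\,d\ge L\big].$$

(d) $p(L')\le CX(6L')\sup_x\mathbf P^{\rm c}_{x-3L',x+3L'}(x\in\tau)\le C'X(6L')\,p(L)$.

PROOF. (a) Let $I=(x,x+L']$. Use (2.2) and Lemma 2.1 with $B=[x,x+L)$, $\varphi=G(x,\cdot)$ and $\psi=G(\cdot,(x+L,x+L'])$. This gives
$$W_{L'}^+(x)-W_L^+(x)\le CW^+_L(x)\sum_{y\in I}k_L(y-x)G(y,I).$$
Splitting $I$ into blocks of length $L$ bounds the sum by $CL^{-1-\alpha}D(L,L')$. Time reversal gives the bound for $W^-$.

(b) For the lower bound, keep the paths that jump from $[a,a+L]$ to $[b-L,b]$. For the upper bound, a cut in $[a,a+L)$ gives $G(a,b)\le CL^{-1-\alpha}W_L^+(a)W^-_{6L}(b)$. Then apply (a), with $D(L,6L)\le CL^{1+\alpha}X(6L)$.

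(c) A cut in $[x-2L,x-L)$ gives
$$G(a,x)\le CW^-_{2L}(x)\sum_{y\le x-L}G(a,y)(x-y)^{-1-\alpha}.$$
There is a symmetric bound for $G(x,b)$, with a sum over $y'\ge x+L$. Insert both in (2.3) and use
$$(x-y)(y'-x)\ge\tfrac12(y'-y)\min(x-y,y'-x).$$
The claim follows because $G(a,y)J(y,y')G(y',b)/G(a,b)$ is the probability that $y,y'$ are consecutive contacts.

(d) For the first inequality, apply (b) at scale $L'$ to the three Green functions in (2.3). For the second, apply (c) at scale $\lceil L/2\rceil$ and use (2.5). $\square$

LEMMA 2.3. *If $\mathrm F(h)=0$, then for every $L$ some interval $I$ of length $L$ satisfies $G(I,I)\le CL^{1+\alpha}$.*

PROOF. Let $I_j=((j-1)L,jL]$. The paths that visit every $I_j$ give
$$G(0,nL+1)\ge(cL^{-1-\alpha})^{n+1}\prod_{j\le n}G(I_j,I_j).$$
This grows exponentially if $G(I_j,I_j)\ge2c^{-1}L^{1+\alpha}$ for all $j$. $\square$

## 3. Sharp asymptotic behavior for the partition function.

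We show that a rough upper bound and approximate translation invariance are enough for irrelevance.

PROPOSITION 3.1. *Suppose that at some $h$, for some $\gamma>0$ and every $\varepsilon>0$,*
$$G(a,b)\le C_\varepsilon(1+b-a)^{\alpha-1+\varepsilon},\tag{3.1}$$
$$|G(I,I)-G(I',I')|\le C|I|^{1+\alpha-\gamma}\quad\text{whenever }|I|=|I'|.\tag{3.2}$$
*Then either $\sup_a\sum_bG(a,b)<\infty$ and $h<h_c$, or $h=h_c$ and the charges are irrelevant.*

3.1. *A Riccati equation.* For $\lambda\in(0,1]$ set
$$H_\lambda(a):=\sum_bG(a,b)e^{-\lambda(b-a)},\qquad g(\lambda):=\langle H_\lambda\rangle,\qquad\vartheta(\lambda):=1-\sum_nK(n)e^{-\lambda n}.$$
Note that $\vartheta(\lambda)\sim c_K\Gamma(1-\alpha)\lambda^\alpha/\alpha$ as $\lambda\downarrow0$. Summing (2.2) over $t$ yields
$$(b-a)G(a,b)=\sum_{x<y}G(a,x)\,(y-x)J(x,y)\,G(y,b).\tag{3.3}$$
Therefore $-\partial_\lambda H_\lambda(a)=\sum_xG(a,x)e^{-\lambda(x-a)}\Phi_\lambda(x)$, where
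$$\Phi_\lambda(x):=\sum_{y>x}(y-x)J(x,y)e^{-\lambda(y-x)}H_\lambda(y).$$
We claim that for some $\delta>0$, uniformly in $x$,
$$\Phi_\lambda(x)=\vartheta'(\lambda)g(\lambda)+O(\lambda^{\delta-1}).\tag{3.4}$$

By (3.1), $H_\lambda\le C\lambda^{-\alpha-\varepsilon}$. So, by (1.1) and (2.1), replacing $J(x,y)$ by $K(y-x)$ or by $c_K(y-x)^{-1-\alpha}$ changes $\Phi_\lambda$ by $O(\lambda^{\varepsilon_0-\varepsilon-1})$. The first replacement produces a sequence with mean $\vartheta'g$. The second produces
$$c_K(1-e^{-\lambda})\sum_{r,L\ge1}\big(r^{-\alpha}-(r+1)^{-\alpha}\big)e^{-\lambda L}\,G\big((x,x+r],(x,x+L]\big).$$
The last factor equals $G(I,I)-G(I',I')$ with $I=(x,x+L]$ and $I'=(x+r,x+L]$. By (3.1) and (3.2), its oscillation in $x$ is at most $CL^{\alpha+\varepsilon}\min(r,L^{1-\gamma})$. Summing over $r$ gives $CL^{1-\gamma(1-\alpha)+\varepsilon}$, so the whole expression oscillates by $O(\lambda^{\gamma(1-\alpha)-\varepsilon-1})$. Taking $\varepsilon$ small proves (3.4).

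It follows that $-\partial_\lambda H_\lambda=(\vartheta'g+O(\lambda^{\delta-1}))H_\lambda$. Taking means, we get
$$-g'=(\vartheta'g+O(\lambda^{\delta-1}))\,g.$$
Hence $\partial_\lambda\log(H_\lambda(a)/g(\lambda))=O(\lambda^{\delta-1})$, which is integrable at $0$. Thus $H_\lambda/g(\lambda)$ converges uniformly, as $\lambda\downarrow0$, to a sequence $\eta\asymp1$ with $\langle\eta\rangle=1$. Moreover, $1/g$ solves the linear equation $(1/g)'=\vartheta'+O(\lambda^{\delta-1})/g$, so that
$$1/g(\lambda)=(\mu+\vartheta(\lambda))(1+O(\lambda^\delta)),\qquad\mu:=1/g(0+)\ge0.$$

Let $G^v$ be the Green function at $h+v$, for $v>0$. On each finite interval, $G=(z^{-1}-J)^{-1}$ as triangular matrices, and $Gz^{-1}$ has unit diagonal. Hence
$$G^v=\sum_{k\ge0}(1-e^{-v})^k(Gz^{-1})^kG.\tag{3.5}$$
If $\mu>0$, the row sums of $G$ are bounded. By (3.5) so are those of $G^v$ for small $v$, and therefore $h<h_c$. From now on we assume $\mu=0$.

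3.2. *The critical partition function.* We now have $\vartheta(\lambda)H_\lambda\to\eta$ uniformly, while $1/\vartheta$ is the Laplace transform of $u$. The continuity theorem for Laplace transforms, applied along arbitrary sequences of starting points, gives
$$W_L^+(a)\sim\eta_a\,c_uL^\alpha/\alpha\quad\text{uniformly in }a.$$
Time reversal leaves $g$ unchanged. It gives $W_L^-(b)\sim\zeta_bc_uL^\alpha/\alpha$, with $\zeta\asymp1$ and $\langle\zeta\rangle=1$. In particular $X$ is bounded, and Lemma 2.2(b) yields
$$G(a,b)\asymp(1+b-a)^{\alpha-1}.\tag{3.6}$$

Let $N=b-a$. By (3.6), the terms of (3.3) with $y-x\le\varepsilon N$ contribute $O(\varepsilon^{1-\alpha}N^\alpha)$. In the other terms, $(y-x)J(x,y)\sim c_K(y-x)^{-\alpha}$. The asymptotics of $W^\pm$ give weak convergence of the rescaled measures $G(a,\cdot)/\eta_a$ and $G(\cdot,b)/\zeta_b$. Hence, uniformly,
$$\frac{N^{1-\alpha}G(a,b)}{\eta_a\zeta_b}\longrightarrow c_Kc_u^2\iint_{0<s<t<1}s^{\alpha-1}(t-s)^{-\alpha}(1-t)^{\alpha-1}\,ds\,dt=\frac{\pi c_Kc_u^2}{\alpha\sin\pi\alpha}=c_u.$$
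This is (I2), with $\xi:=\eta/z$.

3.3. *The free energy.* The sequences $\xi,\zeta$ are uniform limits of continuous functions of finitely many charges, so $\rho:=\langle\xi\zeta\rangle$ exists. Put $P_\lambda(a,b):=G(a,b)z_b^{-1}e^{-\lambda(b-a)}$. By (I2), uniformly as $\lambda\downarrow0$,
$$P_\lambda\eta=\frac{\rho+o(1)}{\vartheta(\lambda)}\,\eta .$$
By (3.5),
$$\sum_bG^v(0,b)e^{-\lambda b}=\sum_k(1-e^{-v})^kP_\lambda^kH_\lambda(0),$$
and $H_\lambda\asymp g(\lambda)\eta$. Fix $\varepsilon>0$. For small $v$ and $\lambda$, this series converges if $\vartheta(\lambda)>(1+\varepsilon)\rho v$ and diverges if $\vartheta(\lambda)<(1-\varepsilon)\rho v$. Its abscissa of convergence is $\mathrm F(h+v)$, so $\vartheta(\mathrm F(h+v))\sim\rho v$. This proves both $h=h_c$ and (I1).

3.4. *The scaling limits.* Fix a finite grid in $(0,1)$ and rescale it to $[a,b]$, where $b=a+N$. The probability that the jumps covering the grid points are $(x_1,y_1),\dots,(x_k,y_k)$ is
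$$G(a,x_1)J(x_1,y_1)G(y_1,x_2)\cdots J(x_k,y_k)G(y_k,b)/G(a,b).$$
By (3.6), this is at most a constant times its value in the homogeneous model. So we may discard the configurations in which two of $a,x_1,y_1,\dots,b$ are within $\varepsilon N$: their limiting probability vanishes as $\varepsilon\downarrow0$.

On the remaining configurations, the ratio to the homogeneous value is $(1+o(1))\prod_i\zeta_{x_i}\eta_{y_i}$. The homogeneous value is asymptotic to $N^{-2k}$ times a continuous function of the rescaled points. Since $\langle\zeta\rangle=\langle\eta\rangle=1$, the rescaled jumps have the same limit law in the two models. These jumps determine the rescaled contact set up to the mesh of the grid, which proves (I3) for $*={\rm c}$.

In the free case the last jump has weight $\overline K(b-x_k)m(x_k,b)$. Here $m\asymp1$, and $m(x,b)$ tends to a constant as $b-x\to\infty$. The same argument applies to the unnormalized weights, and constant factors cancel on normalizing. This completes the proof of Proposition 3.1. $\square$

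PROOF OF COROLLARY 1.5. Given $\tau$, the moduli of the excursions are those of the unperturbed walk, and their signs are independent. An excursion of length $n\ge2$ is positive with probability $1/2$ in the pinning case, and $1-O(e^{-cn})$ in the copolymer case. The zero set converges by (I3). The finitely many excursions longer than $\varepsilon N$ converge to Brownian excursions [16], or to a meander for the last incomplete one [3]. The height of an excursion of length $n$ has fourth moment $O(n^2)$, so the shorter excursions all stay below $\delta\sqrt N$ except with probability $O(\varepsilon/\delta^4)$. Pasting the excursions, as in [9], Section 8 and [5], Section 5.3, gives the same limit as for the unperturbed $S$ or $|S|$, respectively. $\square$

## 4. Proof of Theorem 1.2.

Throughout this section $h=h_c$, and our aim is to verify (3.1) and (3.2). Let $\mathcal Q:=\{q_n\}$, and let $q(L)$ be the largest element of $\mathcal Q$ not exceeding $L$. The hypothesis is $\alpha\kappa<1$.

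4.1. *Approximate periods.*

LEMMA 4.1. *Let $q\in\mathcal Q$. Among any $q$ consecutive integers there is an $m$, which we call a $q$-period, such that*
$$\sum_{n\in I}|\omega_{n+m}-\omega_n|\le C|I|/q\qquad\text{whenever }|I|\ge q.$$

PROOF. The number $\theta$ is within $q^{-2}$ of a reduced fraction with denominator $q$. Hence $q$ consecutive points of an orbit lie within $1/q$ of $q$ equally spaced points, one near each. It follows that some $m$ in the given range has $m\theta$ within $2/q$ of an integer. It also follows that the arcs of radius $2/q$ around $q$ consecutive orbit points cover each point at most seven times. The sum over $q$ consecutive values of $n$ is thus at most $7\operatorname{Var}f$. $\square$

LEMMA 4.2. *Let $m$ be a $q$-period, and let $A,A'$ lie in an interval of length $L\ge q$. Then*
$$G(A,A')\le e^{CL/q}\,G(A+m,A'+m),\qquad|G(A+m,A'+m)-G(A,A')|\le C\frac Lq\,p(L)L^{1+\alpha}.$$

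PROOF. The logarithm of the weight of a path is $1$-Lipschitz in each charge. With Lemma 4.1, this gives the first bound.

As a sum of exponentials of linear forms, $G(A,A')$ is convex in the charges. Its derivative in $\omega^{(0)}_x$ or $\widetilde\omega_x$ is at most the weight of the paths through $x$, hence at most $Cp(L)L^{1+\alpha}$. Its derivative in $\omega_x^{(-)}$ is the weight of the paths for which $x$ lies in a negative excursion. If an excursion covering $x$ starts at $y<x$, the negative sign carries a fraction at most $Ce^{-c(x-y)}$ of its weight. Summing over $y$ gives the same bound.

These gradient bounds hold at both the original and the shifted charges. By convexity, the increment lies between the directional derivatives at these two points, and Lemma 4.1 concludes the proof. $\square$

LEMMA 4.3. *If $q\in\mathcal Q$ and $q\le L\le L'$, then*
$$X(L')\le Ce^{CL'/q},\qquad D(L,L')\le CLL'^{\alpha}+C\frac{L'}q\,p(L')L'^{1+\alpha}.$$

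PROOF. By Lemma 2.3, choose $I^*$ of length $3L'$ with $G(I^*,I^*)\le CL'^{1+\alpha}$. Let $B\subset I$, with $|B|\le L$ and $|I|\le L'$. At least $2L'$ consecutive integers $m$ satisfy $I+m\subset I^*$. Among them are $\lfloor L'/L\rfloor$ $q$-periods at mutual distance at least $L$. The corresponding sets $B+m$ are disjoint, so
$$\sum_m\big[G(B+m,I+m)+G(I+m,B+m)\big]\le2G(I^*,I^*).$$
Both claims now follow from Lemma 4.2. $\square$

4.2. *Decay of the contact probability.* The next lemma replaces any smallness assumption on the charges. However strong they are, the influence of a single site vanishes at large scales.

LEMMA 4.4. *We have $p(q_n)\le C/n$. Moreover, $p(q)\le Cp(L)$ whenever $L\le q\in\mathcal Q$.*

PROOF. By Lemma 4.3 and (2.5), $X(6q)$ and $p(2q)$ are bounded on $\mathcal Q$. The second claim is then Lemma 2.2(d). For the first, take $a=x-3q_n$ and $b=x+3q_n$, and sum Lemma 2.2(c) over $L=q_1,\dots,q_n$. Since $q_{j+2}\ge2q_j$,
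$$n\,\mathbf P^{\rm c}_{a,b}(x\in\tau)\le C\,\mathbf E^{\rm c}_{a,b}\Big[\sum_{j:\,q_j\le d}(q_j/d)^{1+\alpha}\Big]\le C.$$
Now apply the first inequality of Lemma 2.2(d). $\square$

Once $p$ is small, it decays with the homogeneous exponent.

LEMMA 4.5. *There are $c_1>0$ and $C_1\ge1$ with the following property. If $R\in\mathbb N$ and $R^2Lp(L)/q(L)\le c_1$, then for $L\le L'\le RL$ and all $x$,*
$$W^\pm_{L'}(x)\le C_1(L'/L)^\alpha W^\pm_L(x),\qquad\text{and hence}\qquad p(L')\le C_1^2(L/L')^{1-\alpha}p(L).$$

PROOF. We use induction on $L'$, the case $L'=L$ being trivial. The bound for $L'-1$ and (2.5) give $p(L')\le CC_1^2p(L)$. If $c_1$ is small in terms of $C_1$, then
$$\frac{L'}{q(L)}\,p(L')L'^{1+\alpha}\le LL'^\alpha.$$
Lemma 4.3 gives $D(L,L')\le CLL'^\alpha$, with $C$ independent of $C_1$. Lemma 2.2(a) closes the induction if $C_1$ is large enough. $\square$

4.3. *Resonances.* The hypothesis of Lemma 4.5 can fail in a long gap between two denominators. We show that each failure improves the decay exponent of $p$ by a fixed factor, so that the failures must stop.

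PROPOSITION 4.6. *For every $s<1-\alpha$, we have $p(L)=O(L^{-s})$.*

PROOF. Fix $\kappa'\in(\kappa,1/\alpha)$. Increasing $s$, we may assume $(1-s)\kappa'<1$. Fix $R\ge2$ with $C_1^2R^{\alpha-1}\le R^{-s}$. Call $L$ *resonant* if $R^2Lp(L)/q(L)>c_1$.

If for some $Q\in\mathcal Q$ none of $Q,RQ,R^2Q,\dots$ is resonant, then Lemma 4.5 gives the claim. Suppose that there is no such $Q$. Set
$$y:=-\log p,\qquad r(Q):=\min\big(s,\ y(Q)/\log Q\big).$$
By Lemma 4.4, $r(Q)\log Q\to\infty$ along $\mathcal Q$.

Take $Q\in\mathcal Q$ large, and let $L$ be the first resonant scale among $Q,RQ,\dots$. Let $q=q(L)$, and let $Q'$ be the denominator following $q$. Thus $Q\le q\le L<Q'\le q^{\kappa'}$. Lemma 4.5 gives
$$y(L)\ge y(Q)+s\log(L/Q)\ge r(Q)\log q+s\log(L/q),$$
while resonance gives $y(L)\le\log(L/q)+C$. Combining the two, we obtain
$$\log(L/q)\ge\frac{r(Q)}{1-s}\log q-C,\qquad y(L)\ge\frac{r(Q)}{1-s}\log q-C.\tag{4.1}$$
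If $r(Q)=s$, the first inequality says that $L\ge cq^{1/(1-s)}$. This contradicts $L<q^{\kappa'}$ when $Q$ is large. Hence $0<r(Q)<s$ for all large $Q\in\mathcal Q$, and in particular for $Q'$.

By Lemma 4.4, $y(Q')\ge y(L)-C$. The second inequality in (4.1) then gives
$$r(Q')=\frac{y(Q')}{\log Q'}\ge r(Q)\Big(\frac1{(1-s)\kappa'}-\frac C{r(Q)\log Q}\Big)\ge(1+\delta)\,r(Q),$$
for a fixed $\delta>0$ and all large $Q$. Iterating $Q\mapsto Q'$ contradicts $r<s$. $\square$

4.4. *Conclusion.* For large $L$ we have $q(L)\ge L^{1/\kappa'}$. By Proposition 4.6, $Lp(L)/q(L)\to0$. Lemma 4.3 with $L'=L$ shows that $X$ is bounded. Lemma 4.5 applies for every fixed $R$ and all large $L$, so $W^\pm_L\le C_\varepsilon L^{\alpha+\varepsilon}$ for every $\varepsilon>0$. Now Lemma 2.2(b) gives (3.1).

Choose $\gamma>0$ with $(1-\gamma)/\kappa'>\alpha+\gamma$. For large $L$, the denominator $q:=q(L^{1-\gamma})$ is at least $L^{\alpha+\gamma}$. Given intervals $I,I'$ of length $L$, choose a $q$-period $m$ such that $I+m$ is a translate of $I'$ by at most $q$. Lemma 4.2 and the bound on $W^\pm$ give
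$$|G(I,I)-G(I',I')|\le C\frac Lq L^{2\alpha+2\varepsilon}+CqL^{\alpha+\varepsilon}\le CL^{1+\alpha-\gamma+2\varepsilon}.$$
This proves (3.2). Since $h=h_c$, Proposition 3.1 proves Theorem 1.2. $\square$

REMARK 4.7. We used only Lemma 4.1, the growth of $q_n$ and the existence of uniform means. With $q_n=2^n$, the same proof shows that period-doubling and paper-folding charges are irrelevant at every coupling.

## 5. Proof of Theorem 1.3.

Since $\alpha\kappa>1$, there are $\gamma>0$ and infinitely many convergents $r/q$ whose next denominator satisfies $q'\ge q^{1/\alpha+2\gamma}$. We let $q\to\infty$ along them. Write $\theta=r/q+\varrho$, so that $|\varrho|<1/(qq')$. With $j_n:=\lfloor q(x_0+n\varrho)\rfloor$,
$$\{x_0+n\theta\}=\{(nr+j_n)/q\}+\delta_n,\qquad\delta_n:=x_0+n\varrho-j_n/q\in[0,1/q).\tag{5.1}$$
The integer $j_n$ is constant on *stretches* of length at least $q'-1$, and changes by one between consecutive stretches. Let $L\sim q^{1/\alpha+\gamma}$ be a multiple of $q$. Then $L\ll q'$ and $L|\varrho|=O(q^{-1-\gamma})$.

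5.1. *The partition function and the zero set.* Suppose that $G(a,b)=(b-a)^{\alpha-1+o(1)}$ uniformly. By (2.3), in any constrained system of length $L$, each site is a contact with probability at least $L^{\alpha-1-o(1)}$. The expected number of contacts is at most $L^{\alpha+o(1)}$.

Let $G_1$ be the Green function across the last $L$ sites of a stretch, and $G_2$ the one across the first $L$ sites of the next stretch. By (5.1), passing from $n$ to $n+L$ moves the phase across the discontinuity of $f$ for exactly $L/q$ sites of the first window. At these sites the charge changes by $\Delta+o(1)$, with a common $\Delta=\pm(f(1-)-f(0))$. At the other sites it changes by $O(q^{-1-\gamma})$.

Apply Jensen's inequality in the first window if $\Delta>0$, and in the second if $\Delta<0$. It gives
$$|\log(G_2/G_1)|\ge q^{-1}L^{\alpha-o(1)}-q^{-1-\gamma}L^{\alpha+o(1)}\ge q^{\alpha\gamma-o(1)}.$$
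This is impossible, because the left side is $o(\log L)$.

Suppose next that the convergence in (I3) holds. Let $N=b-a$, and for $\varepsilon\le1/4$ let $E_\varepsilon$ be the event that $\tau$ avoids $(a+\varepsilon N,b-N/4)$. With constants independent of $\varepsilon$,
$$\mathbf P^{\rm c}_{a,b}(E_\varepsilon)\asymp\frac{W^+_{\varepsilon N}(a)\,W^-_{N/4}(b)}{N^{1+\alpha}\,G(a,b)}.\tag{5.2}$$
The limit set almost surely misses any given point of $(0,1)$. So the left side converges, uniformly in $a$, to its homogeneous limit, which is of order $\varepsilon^\alpha$. Thus $W^+_{\varepsilon N}(a)/W^+_{N/4}(a)\asymp\varepsilon^\alpha$ for $N\ge N(\varepsilon)$. Iterating and letting $\varepsilon\downarrow0$ gives $W^+_N=N^{\alpha+o(1)}$ uniformly, and likewise for $W^-$. Then (5.2) with $\varepsilon=1/4$ gives $G(a,b)=N^{\alpha-1+o(1)}$, which we have excluded. This proves part (1).

5.2. *An estimate uniform in the period.* The function $\mathrm F^\alpha$ of a periodic model is almost convex, however large the period.

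LEMMA 5.1. *Let $\mathrm F_q$ be the free energy of a $q$-periodic pure pinning model. If $h_1\le h_2$ and $0<\mathrm F_q(h_1)\le\mathrm F_q(h_2)\le1/q$, then*
$$(\mathrm F_q^\alpha)'(h_1)\le C\,(\mathrm F_q^\alpha)'(h_2),$$
*where $C$ depends only on $K$ and on the bounds for $z$.*

PROOF. Let $\lambda=\mathrm F_q(h)\in(0,1/q]$ and $K_\lambda(n)=K(n)e^{-\lambda n}$. As in [5], Section 3, $\lambda$ is the value at which the kernel $K_\lambda(b-a)z_b$, reduced modulo $q$, has Perron–Frobenius eigenvalue $1$. So there are positive $q$-periodic sequences of mean one with
$$\eta_a=z_a\sum_bK_\lambda(b-a)\eta_b,\qquad\zeta_b=z_b\sum_a\zeta_aK_\lambda(b-a).$$
By these equations, the flux $\Theta:=\sum_{a\le t<b}\zeta_aK_\lambda(b-a)\eta_b$ does not depend on $t$. Averaging over $t$ shows that $\Theta$ is the mean of $a\mapsto\sum_b\zeta_a(b-a)K_\lambda(b-a)\eta_b$. First order perturbation of the eigenvalue therefore gives $\mathrm F_q'(h)=\langle\zeta\eta/z\rangle/\Theta$.

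Both $\zeta$ and $\eta$ sum to $q$ over each period. Grouping the terms by periods gives $\Theta\ge c\lambda^{\alpha-1}$. Lemma 2.1, with $|B|=q$, $\varphi(a)=\zeta_ae^{\lambda a}$ and $\psi(b)=\eta_be^{-\lambda b}$, gives $\Theta\le C\lambda^{\alpha-1}$.

Iterating the equation for $\eta$ shows that, for every $t\ge x$,
$$\eta_x=\sum_{a\le t<b}G(x,a)K(b-a)e^{-\lambda(b-x)}\eta_b.$$
Take $t=x+q$ for a lower bound, and use Lemma 2.1 with $B=[x,x+q)$ for an upper bound. This gives $\eta_x\asymp q^{-\alpha}W_q^+(x)$, and similarly $\zeta_x\asymp q^{-\alpha}W^-_q(x)$. Hence
$$(\mathrm F_q^\alpha)'(h)\asymp q^{-2\alpha}\langle W_q^-W_q^+\rangle,$$
and the right side increases with $h$. $\square$

5.3. *The free energy exponent.* Let $f(x)=\beta x$. Let $\mathrm F_q$ be the free energy for the periodic charges $\beta\{nr/q\}$, and set
$$\overline{\mathrm F}(h):=q\int_0^{1/q}\mathrm F_q(h+\beta\delta)\,d\delta.$$
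In the periodic model, (2.4) gives $\log G(a,a+n)=n\mathrm F_q+O(\log n)$ when $q$ divides $n$. For general $n\ge q$, compare with the two neighboring multiples of $q$ by adding one jump. This gives
$$\tfrac12n\mathrm F_q-C\log n\le\log G(a,a+n)\le2n\mathrm F_q+C\log n.$$

Cut every stretch into blocks with lengths in $[L,2L]$. By (5.1), the charges on a block are a translate of the periodic ones plus $\beta\delta_n$, and $\delta_n$ varies by $O(q^{-1-\gamma})$ on the block. The sequence $\delta_n$ is equidistributed in $[0,1/q)$. Joining the blocks with (2.4), we obtain, for $h$ near $h_c$,
$$\tfrac12\overline{\mathrm F}(h-Cq^{-1-\gamma})-\frac{C\log L}L\le\mathrm F(h)\le2\overline{\mathrm F}(h+Cq^{-1-\gamma})+\frac{C\log L}L.$$

Suppose that $\mathrm F(h_c+v)=v^{1/\alpha+o(1)}$. Then $\overline{\mathrm F}(h_c+v)=v^{1/\alpha}q^{o(1)}$ whenever $v\asymp q^{-1-s}$ with a fixed $s\in(0,\alpha\gamma)$. Put $\Psi(v):=\mathrm F_q(h_c+\beta/q+v)$, so that $\overline{\mathrm F}(h_c+v)=(q/\beta)\int_{v-\beta/q}^v\Psi$. Since $\Psi$ is nonnegative and nondecreasing, for $0<v'<v\le\beta/q$ we have
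$$\overline{\mathrm F}(h_c+v)-\overline{\mathrm F}(h_c+v')\le\frac q\beta\,v\,\Psi(v)\le\overline{\mathrm F}(h_c+2v).$$
Taking $v=q^{-1-s}$ and $v'=q^{-1-s'}$ with $0<s<s'<\alpha\gamma$, we find
$$\Psi(v)^\alpha=q^{-\alpha+o(1)}v^{1-\alpha}.$$
Choose three such values $v_1\ll v_2\ll v_3$. On $[v_1,v_3]$ we have $0<\Psi\le1/q$. The mean slope of $\Psi^\alpha$ on $[v_1,v_2]$ exceeds its mean slope on $[v_2,v_3]$ by the factor $(v_3/v_2)^\alpha q^{o(1)}$, which tends to infinity. This contradicts Lemma 5.1 and proves part (2). $\square$

## 6. Proof of Theorem 1.4, parts (1) and (2).

6.1. *The effective charge of an interval.* Define
$$T(a,b):=\sum_{k\ge1}\ \sum_{a=n_1<\dots<n_k=b}\ \prod_{i=1}^k(z_{n_i}-1)\prod_{i=2}^ku(n_i-n_{i-1}),\qquad V(I):=T(I,I),$$
where $T$ is extended to sets by summation. Expanding the weight of a path in the variables $z_n-1$ gives
$$G(a,b)=u(b-a)+\sum_{a\le x\le y\le b}u(x-a)T(x,y)u(b-y),\tag{6.1}$$
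$$z_aZ^{\rm f}(a,b)=1+\sum_{a\le x\le b}u(x-a)\,T(x,[a,b]).\tag{6.2}$$
If $I'$ immediately follows $I$, then
$$V(I\cup I')-V(I)-V(I')=T(I,I')=\sum_{x\in I,\,y\in I'}T(I,x)\,u(y-x)\,T(y,I').\tag{6.3}$$

Call an occurrence of $\sigma^n(i)$ a *tile of level $n$*. Its length is of order $\Lambda^n$. Let $V_n(i)$ be the value of $V$ on this tile, so that $V_0(i)=e^{h+\beta f(i)}-1$. Let $L_n:=\max_i|\sigma^{n+1}(i)|$. Undoing the substitution one level at a time shows that an interval of length at most $L_n$ is a concatenation of tiles of levels $0,\dots,n$, with at most $C$ tiles of each level. Set
$$\Sigma_n:=\sum_{m\le n}\Lambda^{(n-m)(1-\alpha)/2}|V_m|,\qquad\Delta_n:=\sum_{m\le n}\Lambda^{-m(1-\alpha)}|V_m|.$$

LEMMA 6.1. *There are $\delta_0$ and $C$, depending only on $K$ and $\sigma$, such that if $\Delta_n\le\delta_0$, then*
$$|V_{n+1}-\mathsf SV_n|\le C\Delta_n\Sigma_n.\tag{6.4}$$
*Moreover, $|T(I,B)|+|T(B,I)|\le C\Sigma_m$ for all intervals $B\subset I$ with $|B|\le L_m$, $|I|\le L_n$ and $m\le n$.*

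PROOF. Let $w(r):=\Sigma_m$, where $m\le n$ is the least index with $r\le L_m$. For $r>L_n$ let $w(r):=\Sigma_n$. Then $w$ is nondecreasing, and
$$\sum_rw(r)r^{\alpha-2}\le C\Delta_n,\qquad\sum_{k\le m}\Sigma_k\le C\Sigma_m.$$
We prove by induction on $|I|\le L_n$ that $|T(I,B)|$ and $|T(B,I)|$ are at most $C_0w(|B|)$.

Let $I_1,I_2$ be adjacent intervals, both shorter than $I$. Sum by parts in both variables of (6.3), starting from the common boundary. By (1.1) and the induction hypothesis,
$$|T(I_1,I_2)|\le CC_0^2\sum_{r,r'\ge1}\frac{w(r\wedge|I_1|)\,w(r'\wedge|I_2|)}{(r+r')^{3-\alpha}}\le CC_0^2\Delta_n\,w(|I_1|\wedge|I_2|).\tag{6.5}$$
Build $B$ from its tiles, one at a time. By (6.3) and (6.5), adding a tile of level $k$ changes $V$ by at most $|V_k|+CC_0^2\Delta_n\Sigma_k$. Hence
$$|V(B)|\le C(1+C_0^2\Delta_n)\,w(|B|).$$
If $I_1$ is the part of $I$ to the left of $B$, then $T(I,B)=V(B)+T(I_1,B)$. So $T(I,B)$ obeys a bound of the same form, and by symmetry so does $T(B,I)$. The induction closes if we take $C_0$ large and then $\delta_0$ small.

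Finally, a tile of level $n+1$ consists of boundedly many tiles of level $n$, so (6.3) and (6.5) give (6.4). $\square$

6.2. *The irrelevant regime.* Fix $\gamma$ with $\max(\chi_\sigma,(1-\alpha)/2)<\gamma<1-\alpha$. Write $V_n=\mu_ne+R_n$. Here $e$ is the positive eigenvector of $\mathsf S$, and $R_n$ lies in the complementary invariant subspace. On that subspace $\|\mathsf S^k\|\le C\Lambda^{\gamma'k}$ for some $\gamma'<\gamma$.

Put $\widehat\mu_n:=\mu_n/(\beta\Lambda^{\gamma n})$, a continuous function of $h$. The coefficient $\mu_0$ is a positive linear combination of the numbers $e^{h+\beta f(i)}-1$. So for small $\beta$ there is a compact interval $\mathcal I_0$ of values of $h$ which $\widehat\mu_0$ maps onto $[-1,1]$, and on which $|V_0|\le C\beta$.

For a suitable $C_2$ and small $\beta$, the bounds $|\widehat\mu_m|\le1$ for all $m\le n$ imply $|V_m|\le C_2\beta\Lambda^{\gamma m}$ for all $m\le n$. This follows by induction. Indeed, the latter bounds make the errors in (6.4) at most $CC_2^2\beta^2\Lambda^{\gamma m}$, and so
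$$|R_{n+1}|\le C(\beta+C_2^2\beta^2)\Lambda^{\gamma(n+1)}.$$
Under the same assumption, $\widehat\mu_{n+1}=\Lambda^{1-\gamma}\widehat\mu_n+O(\beta)$. Since $\Lambda^{1-\gamma}>1$, the intermediate value theorem gives nested compact intervals $\mathcal I_n$ with $\widehat\mu_n(\mathcal I_n)=[-1,1]$. Take $h$ in their intersection. Lemma 6.1 gives
$$|T(I,B)|+|T(B,I)|\le C\beta|B|^\gamma\qquad\text{for all }B\subset I.$$

By (1.1), $u(r)-u(r+1)=O(r^{\alpha-2})$. Summation by parts in (6.2) gives
$$|z_aZ^{\rm f}(a,b)-1|\le C\beta\sum_{r\ge1}r^{\alpha-2+\gamma}\le C\beta,$$
and hence $Z^{\rm f}=1+O(\beta)$. Since $z_aZ^{\rm f}(a,a+L)\ge\overline K(L)W_L^+(a)$, we get $W_L^+\le CL^\alpha$. Time reversal gives the same bound for $W^-_L$. So $X$ is bounded, and Lemma 2.2(b) gives (3.1).

For $I=[a,b]$, (6.1) shows that $G(I,I)$ differs from its homogeneous value by
$$\sum_{i,j\ge0}u(i)u(j)V([a+i,b-j])=O(|I|^{2\alpha+\gamma}).$$
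Since $2\alpha+\gamma<1+\alpha$, this proves (3.2). The first alternative of Proposition 3.1 would force $Z^{\rm f}(a,b)\to0$ as $b\to\infty$. So the second alternative holds, and part (1) follows. $\square$

6.3. *The relevant regime.* Increasing $\gamma$ slightly, we may assume that no eigenvalue of $\mathsf S$ has modulus $\Lambda^\gamma$. Split each vector as $V=V^++V^-$, according to the eigenvalues of modulus above and below $\Lambda^\gamma$. Choose norms for which $\mathsf S$ multiplies $|V^+|$ by at least $\Lambda_+>\Lambda^\gamma$, and $|V^-|$ by at most $\Lambda_-<\Lambda^\gamma$.

If a vector $g$ has $g^+=0$, the decomposition into tiles gives $\sum_{n\in I}g(s_n)=O(|I|^\gamma)$. Since $\gamma<\chi\le1$, the vectors $\mathbf 1^+$ and $f^+$ are linearly independent.

Suppose that $|Z^{\rm f}(a,b)-1|\le\varepsilon$ whenever $0<b-a\le N$, with $\varepsilon$ small. The case $b=a+1$ gives $|V_0|\le C\varepsilon$. Thus $V_0$ equals $h\mathbf 1+\beta f$ up to a relative error $O(\varepsilon)$. It follows that
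$$|V_0^-|\le C_3|V_0^+|,\qquad|V_0^+|\ge c\beta.$$
Since $\overline K*u\equiv1$, (6.2) gives
$$V([a,b])=\sum_{x=a}^b\overline K(x-a)\big(z_xZ^{\rm f}(x,b)-1\big).$$
Therefore
$$|V(I)|\le C\varepsilon|I|^{1-\alpha}\qquad\text{for }|I|\le N.\tag{6.6}$$

Fix a small $\delta\le\delta_0$, independent of $\varepsilon$. As long as $\Delta_n\le\delta$, we have by induction
$$|V_{n+1}^+|\ge\Lambda^\gamma|V_n^+|,\qquad|V_{n+1}^-|\le C_3|V_{n+1}^+|.$$
Indeed, these bounds at the earlier steps give $\Sigma_n\le C|V_n^+|$, so the error in (6.4) is at most $C\delta|V_n^+|$.

Since $\gamma>1-\alpha$, there is a first $n$ with $\Delta_n>\delta$, and $n\ge1$ if $\varepsilon$ is small. The geometric growth gives
$$c\beta\Lambda^{(n-1)(\gamma+\alpha-1)}\le\Delta_{n-1}\le\delta<\Delta_n\le C\Lambda^{-n(1-\alpha)}|V_n|.$$
By the first two inequalities, tiles of level $n$ have length at most $C\beta^{-1/(\gamma+\alpha-1)}$. Take $N$ to be this value. The last two inequalities and (6.6) give $\delta\le C\varepsilon$, which is false for small $\varepsilon$. This proves part (2). $\square$

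## APPENDIX: A COUNTEREXAMPLE AT STRONG COUPLING

We prove Theorem 1.4(3). Here all constants depend only on $K$. Take a large integer $d$, set $\Lambda=2d^2$, and define
$$\sigma(\mathtt A)=(\mathtt{AABB})^d\,\mathtt B^{\Lambda-4d},\qquad\sigma(\mathtt B)=(\mathtt A\mathtt B^{d-1})^{2d},\qquad f(\mathtt A)=0,\quad f(\mathtt B)=-1.$$
Both words have length $\Lambda$ and contain $2d$ letters $\mathtt A$, so $\chi_\sigma=0$. The attractive letters are clustered in the first word and spread out in the second. Let $h=h_c$. For a word $w$, set $X_n(w):=\Lambda^{-n(1+\alpha)}G(I,I)$, where $I$ carries $\sigma^n(w)$.

*An a priori bound.* Let $w$ have two letters. Every tile of level $n+2$ contains $\sigma^{n+1}(\mathtt A)$, and hence $d-1$ copies of $\sigma^n(w)$ at spacing $4\Lambda^n$. The paths that visit all these copies gain a factor of at least $(cX_n(w))^{d-1}\Lambda^{-2(1+\alpha)}$ per tile of level $n+2$. Since $\mathrm F(h_c)=0$, this factor is at most one. So $X_n(w)\le C$, uniformly in $n$, $d$ and $\beta$. In particular $e^{h_c}\le C$. Given $\varepsilon>0$, we thus have $X_0(\mathtt{BB})\le\varepsilon$ for all large $\beta$.

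*Induction on the level.* Suppose that $X_n(\mathtt{BB})\le\varepsilon$. Let $I$ carry $\sigma^{n+1}(\mathtt{BB})$, let $B_1,\dots,B_{2\Lambda}$ be its tiles of level $n$, and put $g_j:=\Lambda^{-n(1+\alpha)}G(B_j,I)$. Then $g_{2\Lambda}\le\varepsilon$. For $j<2\Lambda$, Lemma 2.1 with a cut in $B_{j+1}$ gives
$$g_j\le CX_n(w_j)\Big(1+\sum_{i>j}(i-j)^{-1-\alpha}g_i\Big),$$
where $w_j$ is the pair of letters labeling $B_j,B_{j+1}$. Let $m_1$ be the maximum of $g_j$ over the tiles of type $\mathtt A$, $m_2$ the maximum over their predecessors, and $m_0$ the maximum over the rest. Tiles of type $\mathtt A$ are $d$ apart, so
$$m_0\le C\varepsilon(1+m_0+m_1+m_2),$$
$$m_1\le C\big(1+m_0+d^{-\alpha}(m_1+m_2)\big),\qquad m_2\le C\big(1+m_0+m_1+d^{-\alpha}m_2\big).$$
For small $\varepsilon$ and large $d$, these inequalities imply $\max_jg_j\le C$. Hence, if $d$ is large enough,
$$X_{n+1}(\mathtt{BB})=\Lambda^{-1-\alpha}\sum_jg_j\le C\Lambda^{-\alpha}\le\varepsilon.$$

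*Conclusion.* Let $I$ carry $\sigma^n(\mathtt{BB})$ and be the middle fifth of $[a,b]$. Let $I^+$ be the middle three fifths. Deleting the contacts in $I$ shows that
$$\mathbf P^{\rm c}_{a,b}(\varnothing\ne\tau\cap I^+\subset I)\le CX_n(\mathtt{BB})\,\mathbf P^{\rm c}_{a,b}(\tau\cap I^+=\varnothing)\le C\varepsilon.$$
Under (I3), the left side would converge as $n\to\infty$ to a positive number depending only on $\alpha$. For small $\varepsilon$ this is a contradiction. $\square$
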